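\documentclass[draftclsnofoot,onecolumn,11pt]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{dsfont}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}

\begin{document}
\title{One-Step Proofs for Distributed Decision-Making over Adaptive Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the agents of a network sense data from \emph{two} models, they
must first settle on one model and then learn it without bias. Tu and
Sayed showed that a randomized quorum rule achieves the first goal and
that a modified diffusion strategy achieves the second. In this paper,
we give a short, self-contained proof of each theorem, based on a
single inequality for a \emph{single} iteration of the algorithm. Mean
convergence follows by inspecting the largest blocks of an
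eigenvector. Agreement follows because a bounded quantity at least
doubles in expectation whenever the agents disagree. Neither Markov
chain theory nor an expansion of matrix powers is required. The same
arguments establish agreement over changing topologies, and mean
convergence when decisions and estimates are updated together.
\end{abstract}

\section{Introduction}
A group of animals facing two food sources or two nesting sites can
commit to one of them without a leader. A common explanation is the
quorum response, in which an individual favors the option that many of
its companions already favor \cite{Sumpter09}. Tu and Sayed
\cite{Tu14} brought this mechanism to adaptive networks whose agents
are exposed to two different models, and a scheme for more than two
models was later developed in \cite{Khawatmi19}. Two theorems support
the design in \cite{Tu14}. Theorem~1 there states that, once the
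agents share a desired model, a modified diffusion strategy converges
to it in the mean. Theorem~2 states that the quorum rule does lead to
a shared model. We prove both statements in full, under the same
numbers.

The existing proofs follow the network through many iterations. For
mean convergence, \cite{Tu14} reduces the question to Theorem~1 of
\cite{Tu13}. That result is obtained by introducing a block matrix
norm, expanding a power of the error matrix into sums over paths, and
tracking which paths give a strict inequality. One could instead
appeal to the convergence criterion for substochastic matrices, whose
proof in \cite{Azimzadeh19} also follows walks through matrix powers.
For agreement, \cite{Tu14} treats the number of supporters of one
model as a homogeneous Markov chain. This step needs a repair (see
Section~\ref{sec:decision}), which is to take the whole vector of
decisions as the state, as is done for polling processes in
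\cite{Hassin01,Nakata00}. The repaired argument is the simplest
earlier proof that we know. It identifies the chain, joins individual
switches into a path to unanimity, and invokes the absorption theorem
for finite chains \cite{Kemeny60}. That theorem is proved, in turn, by
bounding the probability of absorption over a block of iterations and
applying the bound to successive blocks.

Our purpose is to remove these multi-step arguments. Each theorem is
derived from one inequality about one iteration, namely
(\ref{eq:max}) or (\ref{eq:drift}), and each proof occupies a short
appendix. The only outside facts that the two proofs use are
elementary properties of expectations and norms, and the fact that the
powers of a matrix tend to zero when its spectral radius is below one.

The devices themselves have a long history. Looking at the entries of
largest modulus is the classical method for diagonally dominant
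matrices \cite{Taussky49}; see \cite{Feingold62} for block matrices
and \cite{Shivakumar74} for reducible ones. Bounding a hitting time by
the drift of a potential goes back to \cite{Foster53}, and exponential
potentials are standard in drift analysis \cite{Hajek82}. A square-root
potential is applied to the voter model on dynamic graphs in
\cite{Berenbrink16}, where a longer analysis gives far sharper time
bounds for that model. The count of supporters, and the observation
that one agent can switch while all others stay put, are taken from
\cite{Tu14}. Our contribution is to show that these ingredients
suffice to prove both theorems directly.

\section{Diffusion Strategy}
We follow the notation of \cite{Tu14}, with boldface letters for
random quantities. There are $N$ nodes. The neighborhood
$\mathcal{N}_k$ of node $k$ contains $k$ and has $n_k$ members. Each
node has an \emph{observed} model
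$z_k^\circ\in\{w_0^\circ,w_1^\circ\}\subset\mathbb{R}^M$, and at time
$i\geq0$ it measures
\begin{equation}\label{eq:data}
    \boldsymbol{d}_k(i)=\boldsymbol{u}_{k,i}z_k^\circ+\boldsymbol{v}_k(i).
\end{equation}
The row regressors are independent over time\footnote{They are called
temporally white in \cite{Tu14}, where this property is used in the
sense of independence to derive the mean recursion.} and satisfy
$R_{u,k}=\mathbb{E}\boldsymbol{u}_{k,i}^T\boldsymbol{u}_{k,i}>0$. The
noise process has zero mean and is independent of the regressor
process. Starting from an arbitrary deterministic vector $w_{k,-1}$,
node $k$ computes at every instant the intermediate estimate
\begin{equation}\label{eq:adapt}
    \boldsymbol{\psi}_{k,i}=\boldsymbol{w}_{k,i-1}+
    \mu_k\boldsymbol{u}_{k,i}^T
    [\boldsymbol{d}_k(i)-\boldsymbol{u}_{k,i}\boldsymbol{w}_{k,i-1}].
\end{equation}
It then obtains $\boldsymbol{w}_{k,i}$ by averaging over its neighbors
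with the weights in the $k$th column of a matrix $A=[a_{l,k}]$, where
\begin{equation}\label{eq:A}
    a_{l,k}\geq0,\quad \sum_{l=1}^N a_{l,k}=1,\quad
    a_{l,k}=0\text{ if }l\notin\mathcal{N}_k.
\end{equation}
\begin{assumption}[Primitive combination matrix]\label{ass:prim}
Some power of $A$ has only positive entries.
\end{assumption}
\noindent We write $\|\cdot\|$ for the Euclidean norm and its induced
matrix norm, and $\rho(\cdot)$ for the spectral radius. The step-size
condition of interest is
\begin{equation}\label{eq:step}
    0<\mu_k<2/\rho(R_{u,k}).
\end{equation}
It places the eigenvalues of the symmetric matrix $I_M-\mu_kR_{u,k}$
in $(-1,1)$, so that $\|I_M-\mu_kR_{u,k}\|<1$.

\section{Modified Diffusion Strategy}
Averaging all intermediate estimates would mix the two models. The
strategy of \cite{Tu14} avoids this by accepting fresh data only from
selected neighbors.

\subsection{Construction of the Combination Step}
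Let $f(l)\in\{0,1\}$ be the index of the model observed by node $l$,
and let $g_i(k)\in\{0,1\}$ be the index of the model \emph{desired} by
node $k$ at time $i$. The combination step is
\begin{equation}\label{eq:combine}
    \boldsymbol{w}_{k,i}=
    \sum_{l:\,f(l)=g_i(k)}a_{l,k}\boldsymbol{\psi}_{l,i}+
    \sum_{l:\,f(l)\neq g_i(k)}a_{l,k}\boldsymbol{w}_{l,i-1}.
\end{equation}
The two sums correspond to the matrices $A_1$ and $A_2$ of
\cite{Tu14}. As in the two theorems of that work, the labels $f(l)$
are taken to be known.

\subsection{Mean-Error Analysis}
Suppose for now that the nodes agree on a model $w_q^\circ$:
\begin{equation}\label{eq:agree}
    g_i(k)=q\quad\text{for all $k$ and $i$}.
\end{equation}
Following \cite{Tu13}, we call node $l$ \emph{informed} if $f(l)=q$
and \emph{uninformed} otherwise. At least one node must be informed,
since otherwise no data from $w_q^\circ$ enter the network. This
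requirement is explicit in \cite{Tu13} and implicit in \cite{Tu14}.

Let $e_{k,i}\triangleq w_q^\circ-\mathbb{E}\boldsymbol{w}_{k,i}$. The
regressor $\boldsymbol{u}_{l,i}$ is independent of
$\boldsymbol{w}_{l,i-1}$ and of $\boldsymbol{v}_l(i)$, so
(\ref{eq:data})--(\ref{eq:adapt}) give
\begin{equation}\label{eq:psi}
    w_q^\circ-\mathbb{E}\boldsymbol{\psi}_{l,i}=
    (I_M-\mu_lR_{u,l})e_{l,i-1}+\mu_lR_{u,l}(w_q^\circ-z_l^\circ).
\end{equation}
The last term is zero for informed nodes, and only informed nodes
appear in the first sum of (\ref{eq:combine}). Hence
\begin{equation}\label{eq:mean}
    e_{k,i}=\sum_{l=1}^N a_{l,k}D_l\,e_{l,i-1},\qquad
    D_l\triangleq\begin{cases}
    I_M-\mu_lR_{u,l}, &\text{if $l$ is informed}\\
    I_M, &\text{otherwise.}
    \end{cases}
\end{equation}
We denote by $\mathcal{B}$ the matrix of this recursion, whose
$(k,l)$th block is $a_{l,k}D_l$.

\begin{thm}\label{thm:mean}
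Let Assumption~\ref{ass:prim} and condition (\ref{eq:agree}) hold.
Suppose that some node is informed and that every informed node
satisfies (\ref{eq:step}). Then $\rho(\mathcal{B})<1$ and, for every
$k$,
\begin{equation}
    \lim_{i\to\infty}\mathbb{E}\boldsymbol{w}_{k,i}=w_q^\circ.
\end{equation}
\end{thm}
\begin{proof}
See Appendix~\ref{app:mean}.
\end{proof}

The proof isolates the one way in which learning can fail. Call a set
$S$ of nodes \emph{closed} if $k\in S$ and $a_{l,k}>0$ imply $l\in S$;
such a group listens only to itself. Assumption~\ref{ass:prim} serves
only to exclude a nonempty closed set of uninformed nodes, and may be
replaced by that exclusion. No weaker condition on $A$ will do: if the
members of such a set start with a common nonzero error, then
(\ref{eq:mean}) preserves it forever.

\section{Distributed Decision-Making}\label{sec:decision}
We now drop (\ref{eq:agree}) and let the nodes choose their desired
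models, starting from any vector $\boldsymbol{g}_{-1}\in\{0,1\}^N$.
Let $n_k^g(i-1)\geq1$ count the nodes $l\in\mathcal{N}_k$ with
$\boldsymbol{g}_{i-1}(l)=\boldsymbol{g}_{i-1}(k)$, and fix $K>0$.
Under the quorum rule of \cite{Tu14}, node $k$ keeps its value at time
$i$ with probability
\begin{equation}\label{eq:quorum}
    q_{k,i-1}=\frac{[n_k^g(i-1)]^K}
    {[n_k^g(i-1)]^K+[n_k-n_k^g(i-1)]^K}
\end{equation}
and switches otherwise. Given the past, the nodes make these draws
independently. The network is \emph{connected} if, for every split of
the nodes into two nonempty groups, each group has a member with a
neighbor in the other. This definition covers connected undirected
networks and strongly connected directed ones.

\begin{thm}\label{thm:agree}
Over a connected network, and for any initial vector, rule
(\ref{eq:quorum}) leads with probability one to permanent agreement
after finitely many iterations:
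\begin{equation}
    \boldsymbol{g}_i(1)=\boldsymbol{g}_i(2)=\cdots=\boldsymbol{g}_i(N)
    =\boldsymbol{q}\quad\text{for all sufficiently large $i$}
\end{equation}
for some random $\boldsymbol{q}\in\{0,1\}$. Moreover, the number
$\boldsymbol{T}$ of instants $i\geq-1$ at which $\boldsymbol{g}_i$ is
not unanimous has finite mean.
\end{thm}
\begin{proof}
See Appendix~\ref{app:agree}.
\end{proof}

Like the argument in \cite{Tu14}, the proof works with the count
\begin{equation}
    \boldsymbol{\chi}_i\triangleq\sum_{k=1}^N\boldsymbol{g}_i(k).
\end{equation}
In general, this count is not a homogeneous Markov chain. For example,
take the line network $1$--$2$--$3$ with
$\boldsymbol{g}_{-1}=(1,0,0)$. Node 3 sees only zeros, so
$\Pr(\boldsymbol{\chi}_0=3\,|\,\boldsymbol{\chi}_{-1}=1)=0$. However,
the sequence $\boldsymbol{g}_0=(0,1,0)$, $\boldsymbol{g}_1=(1,1,1)$
has positive probability, so
$\Pr(\boldsymbol{\chi}_1=3\,|\,\boldsymbol{\chi}_0=1)>0$.

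Appendix~\ref{app:agree} needs only that the count has some chance of
rising by one. We exponentiate the count with a base so large that
this one outcome outweighs every possible fall. Since no Markov
property is involved, the argument also applies to mobile agents, and
to the quality-weighted rule suggested in \cite[Sec.~VIII-A]{Tu14}.

\begin{cor}\label{cor:mobile}
Let the links be undirected and vary with time. In (\ref{eq:quorum}),
replace both occurrences of $[n_k^g(i-1)]^K$ by
$[\beta_k(i-1)n_k^g(i-1)]^K$, where $1/b\leq\beta_k(i-1)\leq b$ for a
constant $b\geq1$. The links and weights used at time $i$ may depend
on everything that precedes the draws at time $i$. Then, with
probability one, the decisions change only finitely often, and their
final values are unanimous whenever the links that occur infinitely
often form a connected graph.
\end{cor}
\begin{proof}
Call time $i$ discordant if some link in use at that time joins nodes
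with different values in $\boldsymbol{g}_{i-1}$. At all other times,
no node switches. At a discordant time, the endpoint of that link with
value zero switches alone with probability at least
$\epsilon=[2(b^2N)^K]^{-N}$. With this $\epsilon$, inequality
(\ref{eq:drift}) holds at discordant times, and the sum in
(\ref{eq:sum}) shows that their number has finite mean. After the last
of them, the decisions are constant and every link in use joins nodes
that agree.
\end{proof}
\noindent The connectivity condition is the one known for
deterministic averaging over bidirectional links \cite{Moreau05}. The
network need not be connected at any single instant.

\section{Diffusion Strategy with Decision-Making}
Theorem~\ref{thm:mean} assumes agreement from the outset, whereas
Theorem~\ref{thm:agree} delivers it at a random time. The finite mean
of $\boldsymbol{T}$ allows us to join the two results.

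\begin{cor}\label{cor:joint}
Let a fixed network run (\ref{eq:adapt}), (\ref{eq:combine}), and
(\ref{eq:quorum}) together, with the decision process independent of
the data. Suppose that Assumption~\ref{ass:prim} holds, that each
model is observed by some node, and that all nodes satisfy
(\ref{eq:step}). Then, for every $k$,
\begin{equation}
    \lim_{i\to\infty}
    \mathbb{E}\big(w^\circ_{\boldsymbol{q}}-\boldsymbol{w}_{k,i}\big)=0.
\end{equation}
\end{cor}
\begin{proof}
The network is connected by Assumption~\ref{ass:prim}, so
Theorem~\ref{thm:agree} applies. Condition on the entire sequence of
decisions, and let $\boldsymbol{m}_i$ be the largest norm, over $k$,
of the conditional mean of
$w^\circ_{\boldsymbol{q}}-\boldsymbol{w}_{k,i}$. Relation
(\ref{eq:psi}) remains valid for conditional means. Since
$\|\mu_lR_{u,l}\|<2$, it gives
$\boldsymbol{m}_i\leq\boldsymbol{m}_{i-1}+2\|w_0^\circ-w_1^\circ\|$.
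Once $\boldsymbol{g}_i$ is unanimous, recursion (\ref{eq:mean}) takes
over, so $\boldsymbol{m}_i$ no longer increases and tends to zero by
Theorem~\ref{thm:mean}. Thus
$\boldsymbol{m}_i\leq\boldsymbol{m}_{-1}+
2\|w_0^\circ-w_1^\circ\|\boldsymbol{T}$ for all $i$. This bound is
integrable because $\boldsymbol{m}_{-1}$ takes at most two values and
$\mathbb{E}\boldsymbol{T}<\infty$. Dominated convergence now yields
$\mathbb{E}\boldsymbol{m}_i\to0$, which implies the claim.
\end{proof}

\section{Concluding Remarks}
Both guarantees for decision-making over adaptive networks can be read
from a single iteration. An error that fails to decay would require a
group of uninformed nodes that listens only to itself, and lasting
disagreement would force a bounded quantity to grow without bound in
the mean.

The bound on $\mathbb{E}\boldsymbol{T}$ in (\ref{eq:sum}) is crude and
is meant only to establish finiteness. We have also not revisited the
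approximate analyses in \cite{Tu14} of classification errors and of
the effect of $K$ on the speed of agreement. Neither is used in the
two theorems proved here.

\appendices
\section{Proof of Theorem \ref{thm:mean}}\label{app:mean}
Recall that $\|D_l\|\leq1$ for all $l$, with strict inequality for
informed nodes. Suppose that $\mathcal{B}x=\lambda x$ with
$|\lambda|\geq1$ and $x\neq0$. Scale the blocks $x_k\in\mathbb{C}^M$
of $x$ so that $\max_k\|x_k\|=1$, and let
$S\triangleq\{l:\|D_lx_l\|=1\}$. Every $l\in S$ is uninformed and has
$\|x_l\|=1$. For any node $k$ with $\|x_k\|=1$,
\begin{equation}\label{eq:max}
    1\leq\|\lambda x_k\|\leq\sum_{l=1}^N a_{l,k}\|D_lx_l\|\leq1
\end{equation}
so every $l$ with $a_{l,k}>0$ lies in $S$. Hence $S$ is a nonempty
closed set of uninformed nodes. Then $[A^j]_{l,k}=0$ for all $j$
whenever $k\in S$ and $l$ is informed, contrary to
Assumption~\ref{ass:prim}. Therefore $\rho(\mathcal{B})<1$, and the
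errors in (\ref{eq:mean}) tend to zero.

\section{Proof of Theorem \ref{thm:agree}}\label{app:agree}
By (\ref{eq:quorum}), a unanimous vector never changes. If
$\boldsymbol{g}_{i-1}$ is not unanimous, then by connectivity some
node with value zero has a neighbor with value one. The probability
that this node switches while all others stay put is a product of $N$
fractions, each with numerator at least $1$ and denominator at most
$2N^K$. It is therefore at least $\epsilon\triangleq(2N^K)^{-N}$.

Let $\boldsymbol{V}_i\triangleq(2/\epsilon)^{\boldsymbol{\chi}_i}$, so
that $1\leq\boldsymbol{V}_i\leq(2/\epsilon)^N$. The switch just
described multiplies this quantity by $2/\epsilon$, and all other
outcomes leave it positive. Thus, whenever $\boldsymbol{g}_{i-1}$ is
not unanimous,
\begin{equation}\label{eq:drift}
    \mathbb{E}[\boldsymbol{V}_i\,|\,\text{past}]\geq
    \epsilon\cdot\frac{2}{\epsilon}\,\boldsymbol{V}_{i-1}
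    \geq\boldsymbol{V}_{i-1}+1
\end{equation}
while $\boldsymbol{V}_i=\boldsymbol{V}_{i-1}$ otherwise. Taking
expectations and summing over $i$, we obtain
\begin{equation}\label{eq:sum}
    \mathbb{E}\boldsymbol{T}
    =\sum_{i\geq0}\Pr(\boldsymbol{g}_{i-1}\text{ is not unanimous})
    \leq\sum_{i\geq0}
    (\mathbb{E}\boldsymbol{V}_i-\mathbb{E}\boldsymbol{V}_{i-1})
    \leq(2/\epsilon)^N.
\end{equation}
Hence $\boldsymbol{T}$ is finite with probability one, and the nodes
reach a unanimous vector and remain there.

\end{document}
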